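\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{obs}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title[Weights and approximation]{A weighted Cauchy integral and the
approximation of maps into complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Chakrabarti's theorem that a
$\mathcal{C}^k$ map from a closed Jordan domain into a complex manifold,
holomorphic inside, is a $\mathcal{C}^k$ limit of maps holomorphic across
the boundary (the boundary being $\mathcal{C}^1$ if $k\geq1$). Local
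approximants are patched by convex combinations and corrected by a Cauchy
integral with a Gaussian weight, which halves the error at each
repetition. No Stein neighborhoods or sprays are used. The same iteration
yields coordinate neighborhoods of arcs.
\end{abstract}
\maketitle

\section{Introduction}

The three sections that follow grow out of one question. A map from the
closure of a plane domain $\Omega$ into a complex manifold $\m$ is
holomorphic on $\Omega$ and of class $\mathcal{C}^k$ up to the boundary.
Is it a limit of maps holomorphic near $\overline{\Omega}$? For $\m=\cx^n$
this is classical. For other targets the difficulty is that the image need
not lie in a chart. The main approximation theorem of Chakrabarti
\cite[Theorems 3 and 4]{chak} gives the answer:

\smallskip
\noindent{\em Suppose that the boundary of the domain $\Omega\Subset\cx$
consists of finitely many disjoint Jordan curves, of class $\mathcal{C}^1$
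when $k\geq1$. Then every $\mathcal{C}^k$ map $\overline{\Omega}\to\m$
holomorphic on $\Omega$ is a $\mathcal{C}^k$ limit of maps holomorphic in
neighborhoods of $\overline{\Omega}$.}
\smallskip

The proof in \cite{chak} constructs coordinate neighborhoods of non-smooth
arcs, and then uses Cartan's lemma on matrices and a nonlinear Cousin
problem. Drinovec Drnov\v{s}ek and Forstneri\v{c} \cite[Theorem 1.2]{df}
treat strongly pseudoconvex domains with at least $\mathcal{C}^2$ boundary
by gluing sprays. The shortest earlier route known to us is that of
Poletsky \cite{pol}; see also \cite[Theorem 1.4]{forst} and
\cite[\S7.2]{ffw}. He fuses plurisubharmonic functions near the graph of
the map, and the solution of the Levi problem shows that the graph has a
Stein neighborhood. The embedding theorem for Stein manifolds and the
Docquier--Grauert retraction then reduce the question to functions. For
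$k\geq1$ one needs in addition a $\mathcal{C}^k$ approximation theorem for
functions. These methods apply to more general sources than ours. We show
that in the plane the several complex variables machinery can be replaced
by one explicit integral and a geometric series.

In Section~\ref{local} we prove that a map which is within $\epsilon$ of a
holomorphic map in each of finitely many charts is within $C\epsilon$ of a
single holomorphic map (Theorem~\ref{localization}). Patching the local
maps multiplies the error by a fixed constant. Solving $\dbar$ separately
in each chart, with the weight $e^{\tau\abs{z}^2}$, multiplies it by
$\sqrt{\pi/\tau}$. We take $\tau$ large and alternate the two operations.
Nothing is linearized, and no vector bundle has to be trivialized.

The ingredients have a history. Theorem~\ref{localization} is a nonlinear
form of Bishop's localization theorem \cite{bishop}. Poletsky's argument
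also works with a fixed system of charts and cutoffs, with constants
independent of the neighborhood, and absorbs the cutoffs by a strictly
plurisubharmonic function. Correcting a map with small $\dbar$ to a
holomorphic one is an idea of Rosay \cite{rosay}; see also \cite{bk}. Our
kernel is the simplest of the weighted kernels of Berndtsson and Andersson
\cite{ba}, and the use of an exponential weight to force a contraction is
Bielecki's device for ordinary differential equations \cite{biel}. What we
add is the iteration that combines them.

Section~\ref{approx} deduces the theorem displayed above, for all $k$. The
case $k=0$ uses Mergelyan's theorem on polynomial approximation. For
$k\geq1$, Taylor's formula and the Cauchy estimates suffice, because the
bound in Theorem~\ref{localization} is linear in $\epsilon$.

Section~\ref{arcs} is not needed for the approximation theorem. It shows
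that the same iteration recovers the coordinate neighborhoods of mildly
singular arcs of \cite[Theorem 2]{chak}, without the smoothness
assumptions made there. The separate result of \cite{chak} on
non-integrable structures is not considered in this paper.

\section{Locally approximable maps}\label{local}

Throughout, $\m$ is a connected complex manifold of dimension $n$ with a
Riemannian metric, and $d$ is the induced distance. A {\em chart} will
mean a biholomorphism $\phi:V\to B$ from an open set $V\Subset\m$ onto a
ball $B\subset\cx^n$ which extends biholomorphically to a neighborhood of
$\overline{V}$. Both $\phi$ and $\phi^{-1}$ are then Lipschitz. For a
smooth map $u$ from a plane open set to $\m$ we write
$\dbar u=\frac12(u_x+Ju_y)$, where $J$ is the complex structure. The
differential of a chart $\phi$ takes this tangent vector to
$\partial(\phi\circ u)/\partial\overline{z}$.

\begin{definition}
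Let $F$ be a continuous map from a neighborhood of a compact set
$K\subset\cx$ into $\m$. An {\em atlas for $F$ along $K$} consists of open
discs $D_1,\dots,D_m$ covering $K$ and charts $\phi_j:V_j\to B_j$, such
that $F$ is defined on $\overline{D}_j$ and
$F(\overline{D}_j)\subset V_j$.
\end{definition}

By compactness, an atlas can be selected from any family containing
arbitrarily small discs about each point of $K$. The result of this
section is the following.

\begin{theorem}\label{localization}
Given an atlas for $F$ along $K$, there are a neighborhood $W$ of $K$ and
constants $c,C>0$ for which the following holds. Let $U\subset W$ be open,
let $0\leq\epsilon\leq c$, and let $u:U\to\m$ satisfy $d(u,F)\leq c$.
Suppose that there are holomorphic maps $g_j:U\cap D_j\to\cx^n$ with
\[
\abs{g_j-\phi_j\circ u}\leq\epsilon\quad\text{on }U\cap D_j,
\qquad j=1,\dots,m.
\]
Then there is a holomorphic map $h:U\to\m$ with $d(h,u)\leq C\epsilon$
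on $U$.
\end{theorem}

The constant $c$ will be so small that $\phi_j\circ u$ is defined on
$U\cap D_j$. It is essential that $c$ and $C$ do not depend on $U$.

\subsection{A weighted Cauchy integral}

\begin{lemma}\label{solve}
Let $G\subset\cx$ be bounded and open, and let $\tau>0$, $\epsilon\geq0$.
If $v:G\to\cx^n$ is smooth and
$\abs{\dbar v(z)}\leq\epsilon e^{\tau\abs{z}^2}$, then there is a
holomorphic $g:G\to\cx^n$ with
\[
\abs{g(z)-v(z)}\leq\sqrt{\pi/\tau}\;\epsilon e^{\tau\abs{z}^2}.
\]
\end{lemma}

\begin{proof}
With $dA$ denoting area measure, put
\begin{equation}\label{kernel}
g(z)=v(z)-\frac1\pi\int_G
\frac{e^{2\tau\overline{\zeta}(z-\zeta)}}{z-\zeta}\,
\dbar v(\zeta)\,dA(\zeta).
\end{equation}
The kernel differs from $1/(z-\zeta)$ by an entire function of $z$. Hence
$g$ is continuous and $\dbar g=0$ in the sense of distributions, so $g$ is
holomorphic. Since
\[
2\operatorname{Re}\bigl(\overline{\zeta}(z-\zeta)\bigr)+\abs{\zeta}^2
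=\abs{z}^2-\abs{z-\zeta}^2,
\]
we have
\[
\abs{g(z)-v(z)}\leq\frac{\epsilon e^{\tau\abs{z}^2}}{\pi}
\int_{\cx}\frac{e^{-\tau\abs{z-\zeta}^2}}{\abs{z-\zeta}}\,dA(\zeta)
=\sqrt{\pi/\tau}\;\epsilon e^{\tau\abs{z}^2}.\qedhere
\]
\end{proof}

\subsection{Patching}\label{patching}
We fix some data depending only on $F$, $K$ and the atlas. Choose
$\chi_j\in\mathcal{C}^\infty_c(D_j)$ with $0\leq\chi_j\leq1$, equal to $1$
on open sets $W_j$ which together cover $K$, and let $W=\bigcup W_j$. Let
$L\geq1$ bound all the $\abs{\dbar\chi_j}$ and the Lipschitz constants of
all the $\phi_j$ and $\phi_j^{-1}$. Choose $r>0$ so that for every $j$ and
every $z\in\overline{D}_j$,
\begin{equation}\label{room}
\begin{aligned}
d(p,F(z))\leq 2r\ &\Longrightarrow\ p\in V_j,\\
\abs{w-\phi_j(F(z))}\leq 2Lr\ &\Longrightarrow\ w\in B_j.
\end{aligned}
\end{equation}
Finally, set $A=L(3L^3)^m$.

\begin{definition}
Let $U\subset W$ be open and let $\eta\geq0$ be a function on $U$. A map
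$u:U\to\m$ is {\em $\eta$-holomorphic} if $d(u,F)\leq r$ and for each $j$
there is a holomorphic $g_j:U\cap D_j\to\cx^n$ with
$\abs{g_j-\phi_j\circ u}\leq\eta$ at every point of $U\cap D_j$.
\end{definition}

All the estimates in the next lemma are pointwise, so they hold with any
weight.

\begin{lemma}\label{patch}
If $u:U\to\m$ is $\eta$-holomorphic and $A\eta\leq r$, then there is a
smooth map $v:U\to\m$ such that $d(v,u)\leq A\eta$ on $U$, and
$\abs{\dbar(\phi_j\circ v)}\leq A\eta$ on $U\cap D_j$ for each $j$.
\end{lemma}

\begin{proof}
Let $a_j=(3L^3)^j$ and $U_j=U\cap(W_1\cup\dots\cup W_j)$, with
$U_0=\emptyset$. Starting from $u_0=u$, we construct maps $u_j:U\to\m$
such that
\begin{itemize}
\item[(i)] $d(u_j,u)\leq a_j\eta$ on $U$, and
\item[(ii)] on $U_j$, the map $u_j$ is smooth and
$\abs{\dbar u_j}\leq a_j\eta$.
\end{itemize}
Since $U_m=U$ and $La_m=A$, we can then take $v=u_m$.

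Suppose $u_{j-1}$ is given. On $U\cap D_j$ we have $d(u_{j-1},F)\leq2r$
and $\abs{g_j-\phi_j\circ F}\leq\eta+Lr\leq2Lr$. By \eqref{room}, both
$\phi_j\circ u_{j-1}$ and $g_j$ map $U\cap D_j$ into the convex set $B_j$.
We may therefore define $u_j$ by
\begin{equation}\label{convex}
\phi_j\circ u_j=(1-\chi_j)\,\phi_j\circ u_{j-1}+\chi_j\,g_j
\quad\text{on }U\cap D_j,
\end{equation}
and by $u_j=u_{j-1}$ elsewhere. The difference
$e_j=g_j-\phi_j\circ u_{j-1}$ satisfies
$\abs{e_j}\leq\eta+La_{j-1}\eta\leq2La_{j-1}\eta$. Thus
$d(u_j,u_{j-1})\leq2L^2a_{j-1}\eta$, which gives (i).

We check (ii) on three open sets which cover $U_j$. On $U\cap W_j$ the map
$u_j=\phi_j^{-1}\circ g_j$ is holomorphic. On
$U_{j-1}\setminus\supp\chi_j$ it equals $u_{j-1}$. On $U_{j-1}\cap D_j$ it
is smooth, and
\[
\dbar(\phi_j\circ u_j)
=(1-\chi_j)\,\dbar(\phi_j\circ u_{j-1})+e_j\,\dbar\chi_j .
\]
The right side has length at most $(L+2L^2)a_{j-1}\eta$, so
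$\abs{\dbar u_j}\leq3L^3a_{j-1}\eta=a_j\eta$.
\end{proof}

Note that the derivatives of the $g_j$, over which we have no control, do
not enter these estimates.

\subsection{Proof of Theorem~\ref{localization}}
Since $A$ is already fixed, we may set
\[
\tau=4\pi A^2,\qquad C=2A\sup_{z\in W}e^{\tau\abs{z}^2},\qquad
c=\frac{r}{1+C}.
\]
Let $\eta_\nu(z)=2^{-\nu}\epsilon e^{\tau\abs{z}^2}$, so that
$\sum_{\nu\geq0}A\eta_\nu\leq C\epsilon\leq r$ on $W$. We construct
$\eta_\nu$-holomorphic maps $u^\nu:U\to\m$ with
\begin{equation}\label{step}
d(u^{\nu+1},u^\nu)\leq A\eta_\nu .
\end{equation}

By hypothesis $u^0=u$ is $\eta_0$-holomorphic. Given $u^0,\dots,u^\nu$,
let $u^{\nu+1}$ be the smooth map obtained from $u^\nu$ by
Lemma~\ref{patch}. Then \eqref{step} holds, and so
$d(u^{\nu+1},F)\leq c+C\epsilon\leq r$. Moreover
$\abs{\dbar(\phi_j\circ u^{\nu+1})}\leq A\eta_\nu$ on $U\cap D_j$.
Lemma~\ref{solve} gives a holomorphic map $g_j^{\nu+1}$ on this set with
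\[
\abs{g_j^{\nu+1}-\phi_j\circ u^{\nu+1}}
\leq\sqrt{\pi/\tau}\,A\eta_\nu=\tfrac12\eta_\nu=\eta_{\nu+1}.
\]
Thus $u^{\nu+1}$ is $\eta_{\nu+1}$-holomorphic.

By \eqref{step}, the maps $\phi_j\circ u^\nu$ converge uniformly on
$U\cap D_j$, and by \eqref{room} the limit takes values in $B_j$. Hence
$u^\nu$ converges to a map $h:U\to\m$ with $d(h,u)\leq C\epsilon$. On
$U\cap D_j$, the map $\phi_j\circ h$ is also the uniform limit of the
$g_j^\nu$. Therefore $h$ is holomorphic.\qed

\section{Approximation of maps on Jordan domains}\label{approx}

A {\em Jordan domain} is a bounded connected open set $\Omega\subset\cx$
whose boundary is a finite union of disjoint Jordan curves. By the Jordan
curve theorem, $\Omega$ is the interior of $\overline{\Omega}$, and
$\cx\setminus\overline{\Omega}$ has finitely many components. If the
curves are $\mathcal{C}^1$ embedded circles, $\Omega$ is a
{\em $\mathcal{C}^1$ domain}. We write
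$\mathcal{A}^k(\overline{\Omega},\m)$ for the $\mathcal{C}^k$ maps
$\overline{\Omega}\to\m$ which are holomorphic on $\Omega$, with the
topology of uniform convergence of derivatives of order at most $k$ in
local charts. The maps which extend holomorphically to some neighborhood
of $\overline{\Omega}$ form the subset
$\mathcal{H}(\overline{\Omega},\m)$.

\begin{theorem}\label{cts}
For every Jordan domain $\Omega$, the set
$\mathcal{H}(\overline{\Omega},\m)$ is dense in
$\mathcal{A}^0(\overline{\Omega},\m)$.
\end{theorem}

\begin{theorem}\label{smooth}
For every $\mathcal{C}^1$ domain $\Omega$ and every $k\geq1$, the set
$\mathcal{H}(\overline{\Omega},\m)$ is dense in
$\mathcal{A}^k(\overline{\Omega},\m)$.
\end{theorem}

We use two classical facts.
\begin{itemize}
\item[(a)] (Mergelyan; see \cite[Theorem 20.5]{rudin}.) If $X\subset\cx$
is compact and $\cx\setminus X$ is connected, every continuous function on
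$X$ which is holomorphic in the interior is a uniform limit of
polynomials.
\item[(b)] (Tietze for $k=0$; Whitney \cite{whitney} for $k\geq1$.) A
continuous function on a compact plane set extends continuously to $\cx$.
A function on a $\mathcal{C}^1$ domain whose derivatives of order at most
$k$ are continuous up to the boundary extends to a $\mathcal{C}^k$
function on $\cx$.
\end{itemize}

In both proofs $K=\overline{\Omega}$, and $f\in\mathcal{A}^k(K,\m)$ is the
map to be approximated. We extend $f$ to a $\mathcal{C}^k$ map $F$ from a
neighborhood of $K$ into $\m$. To do so, embed $\m$ smoothly in some
$\rl^N$, apply (b) to the components, and compose with the smooth
retraction of a tubular neighborhood onto $\m$. Once an atlas has been
chosen, we write $f_j=\phi_j\circ F$. This map is $\mathcal{C}^k$ in a
neighborhood of $\overline{D}_j$.

\subsection{Proof of Theorem~\ref{cts}}
Choose an atlas for $F$ along $K$ with discs so small that no
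$\overline{D}_j$ contains a component of $\cx\setminus K$. Every such
component then meets the connected set $\cx\setminus\overline{D}_j$, so
$K\cap\overline{D}_j$ has connected complement.

Let $0<\epsilon\leq c$. By (a), there are polynomial maps $g_j$ with
$\abs{g_j-f_j}<\epsilon$ on $K\cap\overline{D}_j$. The compact sets
$Z_j=\{z\in\overline{D}_j:\abs{g_j(z)-f_j(z)}\geq\epsilon\}$ miss $K$, so
$U=W\setminus\bigcup Z_j$ is a neighborhood of $K$.
Theorem~\ref{localization}, with $u=F$, gives a holomorphic $h:U\to\m$
with $d(h,f)\leq C\epsilon$ on $K$.\qed

\subsection{Proof of Theorem~\ref{smooth}}
Let $K_\delta=\{z:\operatorname{dist}(z,K)<\delta\}$. We approximate $F$
on $K_\delta$ with error $o(\delta^k)$, and then differentiate.

\smallskip
\noindent{\em Step 1. Choice of the atlas.} We choose the atlas so that
there are numbers $b_j\in\cx$, with $\abs{b_j}\leq2$, such that for all
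small $\delta>0$,
\begin{equation}\label{inward}
z+\delta b_j\in\Omega\quad\text{whenever }z\in K_\delta\cap D_j.
\end{equation}
For a disc contained in $\Omega$ take $b_j=0$. Near a boundary point,
after a rotation, $\Omega$ is given by $y>\gamma(x)$ with
$\abs{\gamma'}\leq1$. For a small disc about this point take $b_j=2i$.
Indeed, if $x+iy$ is at distance less than $\delta$ from
$x'+iy'\in K$, then $y+2\delta>y'+\delta\geq\gamma(x')+\delta\geq\gamma(x)$.

\smallskip
\noindent{\em Step 2. Uniform approximation on $K_\delta$.} Let $P_{j,a}$
be the Taylor polynomial of degree $k$ of $f_j$ at $a$, in the real
variables $x,y$. The derivatives of order $k$ of $f_j$ are uniformly
continuous near $\overline{D}_j$. Therefore, as $\delta\to0$,
\begin{equation}\label{taylor}
\sup\left\{\abs{f_j(z)-P_{j,a}(z)}:
z\in\overline{D}_j,\ \abs{z-a}\leq2\delta\right\}=o(\delta^k).
\end{equation}
Every derivative of $f_j$ of order at most $k$ which involves
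$\partial/\partial\overline{z}$ vanishes at the points of $\Omega$, and by
continuity at those of $K$. So $P_{j,a}$ is a holomorphic polynomial when
$a\in K$. Write $f_j^{(l)}=\partial^lf_j/\partial z^l$. By \eqref{inward},
\[
g_j(z):=P_{j,\,z+\delta b_j}(z)
=\sum_{l=0}^k\frac{(-\delta b_j)^l}{l!}\,f_j^{(l)}(z+\delta b_j)
\]
is holomorphic on $K_\delta\cap D_j$, and by \eqref{taylor} it differs
from $f_j$ there by $o(\delta^k)$. For small $\delta$, apply
Theorem~\ref{localization} with $U=K_\delta$ and $u=F$. Since $C$ does not
depend on $U$, we get holomorphic maps $h_\delta:K_\delta\to\m$ with
\begin{equation}\label{close}
\sup_{K_\delta}d(h_\delta,F)=o(\delta^k).
\end{equation}

\smallskip
\noindent{\em Step 3. Derivatives.} For small $\delta$ and every
$a\in K\cap\supp\chi_j$, the disc $\abs{z-a}<\delta$ lies in
$K_\delta\cap D_j$. On this disc $\phi_j\circ h_\delta-P_{j,a}$ is
holomorphic. By \eqref{taylor} and \eqref{close} it is $o(\delta^k)$,
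uniformly in $a$. The Cauchy estimates give
\[
\abs{(\phi_j\circ h_\delta)^{(l)}(a)-f_j^{(l)}(a)}=o(\delta^{k-l}),
\qquad 0\leq l\leq k,
\]
again uniformly in $a$. The derivatives involving
$\partial/\partial\overline{z}$ vanish at $a$ for both maps. As the sets
$W_j\subset\supp\chi_j$ cover $K$, we conclude that $h_\delta\to f$ in
$\mathcal{C}^k(K,\m)$.\qed

\section{Coordinate neighborhoods of arcs}\label{arcs}

The next statement is proved in \cite{chak} when $\sigma\circ\alpha$ is a
$\mathcal{C}^1$ embedding and $\alpha$ is either $\mathcal{C}^1$, or
$\mathcal{C}^3$ off a finite set. For related results on sections of
submersions, see \cite{chak2}.

\begin{theorem}\label{coordinates}
Let $\alpha:[0,1]\to\m$ be continuous, and let $\sigma$ be a holomorphic
submersion from a neighborhood of its image into $\cx$ such that
$\sigma\circ\alpha$ is injective. Then some neighborhood of
$\alpha([0,1])$ is mapped onto an open subset of $\cx^n$ by a
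biholomorphism whose last component is $\sigma$.
\end{theorem}

We first note that the iteration of Section~\ref{local} respects
parameters.

\begin{obs}\label{parameters}
In Theorem~\ref{localization}, let $u$ and the $g_j$ depend on a parameter
$t$ in a ball $P\subset\cx^N$, the hypotheses holding for each $t$ with
the same $U$ and $\epsilon$. Assume that each $g_j$ is holomorphic on
$(U\cap D_j)\times P$ and has last component $z$, and that the last
component of each $\phi_j$ is the restriction of one function $\sigma$.
Then $h$ can be taken holomorphic on $U\times P$, with
$\sigma(h(z,t))=z$.
\end{obs}

\begin{proof}
Carry out the construction for each $t$. The coefficients in
\eqref{convex} depend only on $z$. By induction on $j$, the map $u_j$ is
thus smooth on $U_j\times P$, holomorphic in $t$ there, and satisfies
$\sigma\circ u_j=z$ there. So $\dbar(\phi_j\circ v)$ is bounded,
continuous, holomorphic in $t$, and has last component $0$. The integral
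in \eqref{kernel} inherits these properties. The new maps $g_j$ are
therefore again holomorphic in $(z,t)$ with last component $z$. This
persists at every stage, and in the uniform limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coordinates}]
The case $n=1$ is immediate, so let $n\geq2$. We may assume that $\sigma$
is a submersion on all of $\m$, and we use only charts with last component
$\sigma$. Let $\Gamma=\sigma(\alpha([0,1]))$. Extend
$(\sigma\circ\alpha)^{-1}$ to a continuous $\lambda:\cx\to[0,1]$, put
$F=\alpha\circ\lambda$, and fix an atlas for $F$ along $\Gamma$.

\smallskip
\noindent{\em Step 1. Parametrizing the fibers.} Choose
$0=s_0<\dots<s_q=1$ so that $\alpha([s_{i-1},s_i])$ lies in the domain of
a chart $\psi_i$. Let $E_0(t)$, for $t$ near $0\in\cx^{n-1}$, be a local
holomorphic parametrization of the fiber of $\sigma$ through
$\alpha(0)=E_0(0)$. For $s\in[s_{i-1},s_i]$ define $E_s$ inductively by
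translation:
\[
\psi_i(E_s(t))=\psi_i(E_{s_{i-1}}(t))
+\psi_i(\alpha(s))-\psi_i(\alpha(s_{i-1})).
\]
For a small $\rho>0$, the point $E_s(t)$ is defined, depends continuously
on $(s,t)$, and is within distance $c$ of $\alpha(s)$ when
$\abs{t}<2\rho$. Moreover $E_s$ maps this ball biholomorphically onto a
neighborhood of $E_s(0)=\alpha(s)$ in its fiber. Put
$u(z,t)=E_{\lambda(z)}(t)$ and $P=\{\abs{t}<\rho\}$.

\smallskip
\noindent{\em Step 2. Approximation.} The homogeneous expansion of
$\phi_j\circ u$ in $t$ converges uniformly on
$\overline{D}_j\times\overline{P}$, and its coefficients are continuous in
$z$. The set $\Gamma\cap\overline{D}_j$, being part of an arc, has empty
interior and connected complement, so on it these coefficients are uniform
limits of polynomials. Also $\sigma(u(z,t))=z$ for $z\in\Gamma$. Given
$0<\epsilon\leq c$, we thus find polynomial maps $g_j(z,t)$ with last
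component $z$ such that $\abs{g_j-\phi_j\circ u}<\epsilon$ on
$(\Gamma\cap\overline{D}_j)\times\overline{P}$. By compactness the same
holds on $(U\cap D_j)\times P$ for some neighborhood $U\subset W$ of
$\Gamma$. Observation~\ref{parameters} gives a holomorphic
$h:U\times P\to\m$ with $\sigma\circ h=z$ and $d(h,u)\leq C\epsilon$.

\smallskip
\noindent{\em Step 3. Inversion.} For $z\in\Gamma$, the maps $h(z,\cdot)$
and $u(z,\cdot)$ take values in the same fiber. In the charts $\psi_i$,
the $E_s$ are translates of finitely many maps. Hence for small $\epsilon$
the map $\theta_z=u(z,\cdot)^{-1}\circ h(z,\cdot)$ is defined on $P$, and
it tends to the identity as $\epsilon\to0$, uniformly in $z\in\Gamma$. By
the Cauchy estimates we can fix $\epsilon$ so that
$\abs{\theta_z(0)}\leq\rho/4$ and $\|\theta_z'-I\|\leq1/2$ on the ball
$\abs{t}\leq\rho/2$. Then $t\mapsto t-\theta_z(t)$ is a contraction of
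this ball, so $\theta_z$ has exactly one zero in it. Consequently $h$ maps
the compact set
\[
Z=\{(z,t):z\in\Gamma,\ \abs{t}\leq\rho/2,\ h(z,t)=F(z)\}
\]
bijectively onto $\alpha([0,1])$. The differential of $h$ is invertible
along $Z$, because $\sigma\circ h=z$ and $\theta_z'$ is invertible. So $h$
is biholomorphic on a neighborhood of $Z$. Its inverse, with $z$ listed
last, is the required map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ba} B. Berndtsson and M. Andersson, {\em Henkin--Ramirez formulas
with weight factors}, Ann. Inst. Fourier (Grenoble) {\bf 32} (1982),
no.~3, 91--110.

\bibitem{bk} F. Bertrand and U. Kuzman, {\em Local approximation of
non-holomorphic discs in almost complex manifolds}, J. Math. Anal. Appl.
{\bf 458} (2018), 123--133.

\bibitem{biel} A. Bielecki, {\em Une remarque sur la m\'ethode de
Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations
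diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III {\bf 4}
(1956), 261--264.

\bibitem{bishop} E. Bishop, {\em Subalgebras of functions on a Riemann
surface}, Pacific J. Math. {\bf 8} (1958), 29--50.

\bibitem{chak} D. Chakrabarti, {\em Coordinate neighborhoods of arcs and
the approximation of maps into (almost) complex manifolds}, Michigan Math.
J. {\bf 55} (2007), 299--333. Theorem numbers refer to
arXiv:math/0605496.

\bibitem{chak2} D. Chakrabarti, {\em Sets of approximation and
interpolation in $\cx$ for manifold-valued maps}, arXiv:math/0701665.

\bibitem{df} B. Drinovec Drnov\v{s}ek and F. Forstneri\v{c},
{\em Approximation of holomorphic mappings on strongly pseudoconvex
domains}, Forum Math. {\bf 20} (2008), 817--840.

\bibitem{ffw} J. E. Forn{\ae}ss, F. Forstneri\v{c} and E. F. Wold,
{\em Holomorphic approximation: the legacy of Weierstrass, Runge,
Oka--Weil, and Mergelyan}, arXiv:1802.03924.

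\bibitem{forst} F. Forstneri\v{c}, {\em Mergelyan's and Arakelian's
theorems for manifold-valued maps}, Mosc. Math. J. {\bf 19} (2019),
465--484; arXiv:1801.04773.

\bibitem{pol} E. A. Poletsky, {\em Stein neighborhoods of graphs of
holomorphic mappings}, J. Reine Angew. Math. {\bf 684} (2013), 187--198;
arXiv:1107.5034.

\bibitem{rosay} J.-P. Rosay, {\em Approximation of non-holomorphic maps,
and Poletsky theory of discs}, J. Korean Math. Soc. {\bf 40} (2003),
423--434.

\bibitem{rudin} W. Rudin, {\em Real and Complex Analysis}, 3rd ed.,
McGraw-Hill, New York, 1987.

\bibitem{whitney} H. Whitney, {\em Functions differentiable on the
boundaries of regions}, Ann. of Math. (2) {\bf 35} (1934), 482--485.

\end{thebibliography}

\end{document}
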